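\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tm}{T_{\max}}
\newcommand{\Bes}{\dot B^{-1}_{d,\infty}}

\begin{document}
\title{Sharp stability threshold and generic unboundedness\\ for the fully parabolic Keller--Segel system near constant states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fully parabolic Keller--Segel system in $\R^d$ near a constant state $(A,A)$. We prove that the critical state $A=1$ is stable in $L^p\cap L^\infty$ if and only if $p\le d/2$, and in $H^s$ if and only if $d\ge4$. In the unstable range we find the exact order of the shortest escape time. For $A>1$ and $d\ge2$ we show that the instability does not saturate: arbitrarily small perturbations in $C_c^\infty$ reach any prescribed height, and a generic perturbation in $H^s$ blows up in finite or infinite time.
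\end{abstract}

\section{Introduction}
Keller and Segel \cite{KS} explained the aggregation of cells as an instability of the uniform state. In its minimal form, their model for the cell density $b$ and the chemical signal $a$ is
\begin{equation}\label{KS}
\partial_tb-\Delta b=-\nabla\cdot(b\nabla a),\qquad \tau\partial_ta-\Delta a=b-a .
\end{equation}
We fix $\tau>0$; the degradation rate has been scaled to one. Unbounded solutions are classically obtained from concentrated data of very negative free energy \cite{HW,W13}. We ask when a uniform state in $\R^d$ is unstable, and whether data arbitrarily close to it produce unbounded solutions.

For the parabolic--elliptic system ($\tau=0$), Cygan, Karch, Krawczyk and Wakui \cite{CKKW} showed that $(A,A)$ is stable for $A<1$ and unstable for $A>1$. Miyake, Wakui and Yamada \cite{MWY} proved that $(1,1)$ is stable under small $L^{d/2}$ perturbations when $d\ge3$, and identified $d/2$ as the scaling exponent. For $\tau=1$ and $d\ge2$, Ahn, Kim and Kim \cite{AKK} proved stability for $A<1$, stability for $A=1$ when the Fourier transform of the perturbation is small in $L^1\cap L^\infty$, and escape from a small Sobolev neighborhood for $A>1$. An earlier instability theorem in a periodic setting is due to Guo and Hwang \cite{GH}. On bounded domains, instability has been linked to blow-up by Winkler \cite{W19}, for radial solutions of a parabolic--elliptic variant. More recently, Choi and Seo \cite{CS} used conformal geometry and center-stable manifolds to prove generic singularity formation on bounded two-dimensional domains.

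With $n=b-A$ and $c=a-A$, the Cauchy problem becomes
\begin{equation}\label{P}
\partial_tn-\Delta(n-Ac)=-\nabla\cdot(n\nabla c),\qquad \tau\partial_tc+(1-\Delta)c=n,\qquad (n,c)|_{t=0}=(n_0,c_0).
\end{equation}

\begin{definition}
The state $(A,A)$ is \emph{stable in} a Banach space $Z$ if for each $\varepsilon>0$, all sufficiently small data in $Z$ give global solutions of \eqref{P} with $\sup_t\|(n,c)(t)\|_Z\le\varepsilon$. The \emph{height} of a datum is
\[
\mathfrak h(n_0,c_0)=\sup_{t<\Tm}\|n(t)\|_{L^\infty},
\]
where $\Tm$ is the maximal existence time. Thus $\mathfrak h=\infty$ means blow-up in finite or infinite time.
\end{definition}

We go beyond \cite{AKK,MWY} in three ways.
\begin{itemize}
\item {\bf Stability under a scale-invariant condition.} At $A=1$, smallness is needed only in a critical norm that is weaker than those used before.
\item {\bf Instability of the critical state.} The same state is unstable in $L^p\cap L^\infty$ for every $p>d/2$, although it is linearly stable there. In particular, in the Sobolev topology used in \cite{AKK} for $A>1$, the state $A=1$ lies on the unstable side when $d\le3$.
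\item {\bf Unbounded growth from small localized data.} For $A>1$ and $d\ge2$, escape from a small neighborhood is improved to generic unboundedness.
\end{itemize}

We write $\|\cdot\|_p$ for the $L^p$ norm, $f\lesssim g$ for $f\le Cg$, and
\[
v=\nabla c,\qquad U=(n,v),\qquad \ell=\ell(t)=\min\{t^{1/2},t^{1/4}\},\qquad \|f\|_{\Bes}=\sup_{t>0}t^{1/2}\|e^{t\Delta}f\|_d .
\]
Constants may always depend on $d,\tau,A$. Let $\mathcal B$ be the space of pairs $(n,c)$ with $n,c,\nabla c$ bounded and uniformly continuous. For $1\le p\le\infty$, let $Y^p$ be the completion of $(C_c^\infty)^2$ in the norm $\|n\|_{L^p\cap L^\infty}+\|c\|_{W^{1,p}\cap W^{1,\infty}}$. Let $X^s=H^s\times H^{s+1}$, always with an integer $s>d/2$.

We begin with stability.

\begin{theorem}\label{T1}
Let $A=1$ and $d\ge2$. There are $\delta_0,C>0$ such that if $(n_0,c_0)\in\mathcal B$, $U_0\in L^d$ and
\begin{equation}\label{small}
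\delta:=\|n_0\|_{\Bes}+\|\nabla c_0\|_d\le\delta_0,
\end{equation}
then the solution is global, and
\begin{equation}\label{decay}
\|n(t)\|_\infty\le C\delta\,\ell^{-2},\qquad \|\nabla c(t)\|_\infty\le C\delta\,\ell/t\qquad(t>0).
\end{equation}
If $U_0\in L^p$ for some $p\in[1,\infty]$, then $\sup_t\|U(t)\|_p\le C\|U_0\|_p$. If also $c_0\in L^q$ with $p\le q\le\infty$, and $\alpha=\frac d4(\frac1p-\frac1q)$, then for every integer $m\ge0$ and all $t\ge1$,
\begin{equation}\label{rates}
\|\nabla^m(n,c)(t)\|_q\lesssim t^{-\alpha-\frac m4},\qquad \|\nabla^m(n-c)(t)\|_q\lesssim t^{-\alpha-\frac m4-\frac12},
\end{equation}
with constants depending on $m$ and the data.
\end{theorem}

\begin{remark}
The heat kernel bound gives $\delta\lesssim\|n_0\|_{d/2}+\|\nabla c_0\|_d$, and the Hausdorff--Young inequality gives $\delta\lesssim\|\widehat{U_0}\|_{L^1\cap L^\infty}$. So \eqref{small} follows from the hypothesis of \cite[Theorem 1.2]{AKK}, whose decay rates are the case $(p,q)=(1,2)$ of \eqref{rates}.
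\end{remark}

Beyond the exponent $d/2$, stability fails.

\begin{theorem}\label{T2}
Let $A=1$ and $d\ge1$. There is $\eta_0>0$ with the following properties. Let $p\in[1,\infty]$ satisfy $p>d/2$, and put $\kappa=(\frac12-\frac d{4p})^{-1}$.
\begin{enumerate}
\item[(i)] For each $m$ and all small $\varepsilon>0$, there are $n_0,c_0\in C_c^\infty$ of norm at most $\varepsilon$ in $W^{m,p}\cap W^{m,\infty}$ such that $\|n(t)\|_\infty>\eta_0$ at some time $t\le C_{m,p}\,\varepsilon^{-\kappa}$.
\item[(ii)] For small $\varepsilon$, every datum of norm at most $\varepsilon$ in $Y^p$ gives a solution that exists and satisfies $\|(n,c)(t)\|_{Y^p}\le C\varepsilon$ for $t\le C_p^{-1}\varepsilon^{-\kappa}$.
\item[(iii)] The set $\{\mathfrak h>\eta_0\}$ is open and dense in $Y^p$, and also in $X^s$ if $d\le3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
Let $d\ge1$ and $1\le p\le\infty$. The state $(1,1)$ is stable in $Y^p$ if and only if $p\le d/2$. It is stable in $X^s$ if and only if $d\ge4$.
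\end{corollary}

\begin{remark}
The proof of Theorem \ref{T2}(i) applies unchanged to $\tau=0$. Hence $L^{d/2}$ in \cite{MWY} cannot be replaced by $L^p\cap L^\infty$ for any $p>d/2$.
\end{remark}

The last theorem shows how far small perturbations grow when $A>1$.

\begin{theorem}\label{T3}
Let $A>1$ and $d\ge2$.
\begin{enumerate}
\item[(i)] For every $K>1$ and $m$ there are $C,N>0$ with the following property. For all small $\varepsilon>0$, there are $n_0,c_0\in C_c^\infty$ of norm at most $\varepsilon$ in $W^{m,1}\cap W^{m,\infty}$ such that $\|n(t)\|_\infty>K$ at some time $t\le C|\log\varepsilon|^N$.
\item[(ii)] The set $\{\mathfrak h=\infty\}$ is a dense $G_\delta$ in $X^s$ and in every $Y^p$, $1\le p\le\infty$.
\end{enumerate}
In $Y^\infty$, statement {\rm(ii)} also holds for $A=1$.
\end{theorem}

The small data in Theorems \ref{T2} and \ref{T3} have $b_0,a_0>0$, so they are physically admissible.

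The three proofs use different tools. Section \ref{S3} is a time-weighted estimate of Kato type, as in \cite{Can,MWY}. In Section \ref{S4} we adapt Levine's concavity method \cite{Lev} to show that a solution of negative free energy cannot remain small. In Section \ref{S5} we first work on a large two-dimensional torus, where the test functions of Hersch \cite{Her} and Yang--Yau \cite{YY} make every equilibrium unstable. The qualitative principle that unstable equilibria force generic singularities is that of \cite{CS}. It does not suffice here, because cutting off a periodic datum at small cost in $H^s$ requires a bound on the growth time. We obtain this bound by combining a uniform estimate on the length of orbits with a quantitative form of backward uniqueness.

\section{Preliminary}
Solutions are understood through the integral equations
\begin{equation}\label{mild}
n=e^{t\Delta}n_0-\int_0^t\nabla\cdot e^{(t-\sigma)\Delta}\big((A+n)v\big)\,d\sigma,\qquad
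c=e^{\frac t\tau(\Delta-1)}c_0+\frac1\tau\int_0^te^{\frac{t-\sigma}\tau(\Delta-1)}n\,d\sigma .
\end{equation}
We record the standard local theory. It follows from the contraction principle, the bound $\|\nabla e^{t\Delta}\|_{L^p\to L^p}\lesssim t^{-1/2}$, and the product estimate $\|nv\|_{W^{m,p}}\lesssim\|U\|_\infty\|U\|_{W^{m,p}}$.

\begin{lemma}\label{local}
Each datum in $\mathcal B$ has a unique maximal solution in $C([0,\Tm);\mathcal B)$. It is smooth for $t>0$ and depends continuously on the datum on compact time intervals. If $U_0\in W^{m,p}$ with $p<\infty$, then $U\in C([0,\Tm);W^{m,p})$. For $1\le p\le\infty$,
\begin{equation}\label{cbound}
\|c(t)\|_p\le\|c_0\|_p+\sup_{[0,t]}\|n\|_p,\qquad \|v(t)\|_p\le\|v_0\|_p+C\sup_{[0,t]}\|n\|_p .
\end{equation}
In particular, $\mathfrak h<\infty$ implies $\Tm=\infty$. If $\|U\|_\infty\le K$ on $[t_0,t_0+t]$ and $0<t\le1$, then
\begin{equation}\label{smooth}
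\|U(t_0+t)\|_{W^{m,p}}\le C_{K,m}\,t^{-\frac{m-j}2}\|U(t_0)\|_{W^{j,p}}\qquad(0\le j\le m).
\end{equation}
The same statements hold on a flat torus.
\end{lemma}

The next lemma bounds the influence of distant parts of the data.

\begin{lemma}\label{locality}
If two solutions satisfy $\|U\|_\infty,\|\tilde U\|_\infty\le K$ on $[0,T]$, then for $t\le T$, with $C=C(K)$,
\[
\|e^{-|x|}(U-\tilde U)(t)\|_\infty\le Ce^{Ct}\|e^{-|x|}(U-\tilde U)(0)\|_\infty .
\]
\end{lemma}
\begin{proof}
Since $e^{-|x|}\le e^{|x-y|}e^{-|y|}$, the operators $e^{t\Delta}$ and $t^{1/2}\nabla e^{t\Delta}$ are bounded in the weighted norm, uniformly for bounded $t$. Denote the left side by $f(t)$. Then \eqref{mild} gives $f(t)\le Cf(0)+C\int_0^t(t-\sigma)^{-1/2}f(\sigma)\,d\sigma$ for $t\le1$. Hence $f\le2Cf(0)$ on an interval whose length depends only on $K$, and we iterate.
\end{proof}

\begin{lemma}\label{dense}
Let $Z$ be $Y^p$ or $X^s$, and let $K>0$. The set $\{\mathfrak h>K\}$ is open in $Z$. If its closure contains $0$, it is dense.
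\end{lemma}
\begin{proof}
Openness follows from continuous dependence. Let $f,\phi\in Z$ with $\mathfrak h(\phi)>K$. Suppose that $\mathfrak h(\phi+f(\cdot+z))\le K$ along a sequence $|z|\to\infty$. These solutions are global and uniformly bounded by \eqref{cbound}. Since elements of $Z$ vanish at infinity, together with the gradient of their second component, Lemma \ref{locality} shows that their densities converge pointwise to that of the solution with datum $\phi$. This contradicts $\mathfrak h(\phi)>K$. By translation invariance, $\mathfrak h(f+\phi(\cdot-z))>K$ for large $|z|$. Finally, $\|\phi\|_Z$ can be taken arbitrarily small.
\end{proof}

We end with the Duhamel formula for $A=1$. Define Fourier multipliers $P,Q,R$ by
\[
e^{-tL(\xi)}=\begin{pmatrix}P&\tau|\xi|^2Q\\ Q&R\end{pmatrix},\qquad
L(\xi)=\begin{pmatrix}|\xi|^2&-|\xi|^2\\-1/\tau&(1+|\xi|^2)/\tau\end{pmatrix}.
\]
Then
\begin{equation}\label{duh}
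\begin{aligned}
n(t)&=P(t)n_0-\tau Q(t)\nabla\cdot v_0-\int_0^tP(t-\sigma)\nabla\cdot(nv)\,d\sigma,\\
v(t)&=\nabla Q(t)n_0+R(t)v_0-\int_0^t\nabla Q(t-\sigma)\nabla\cdot(nv)\,d\sigma .
\end{aligned}
\end{equation}
The following bounds are proved in Appendix \ref{A1}.

\begin{lemma}\label{linear}
Let $S(t)$ be any of $P(t)$, $t\ell^{-4}Q(t)$, $t\ell^{-2}R(t)$. For $m\ge0$ and $t>0$,
\begin{align*}
\|\nabla^mS(t)f\|_q&\le C_m\,\ell^{-m-\frac dp+\frac dq}\|f\|_p&&(1\le p\le q\le\infty),\\
\|\nabla^mS(t)f\|_q&\le C_m\,\ell^{-m-2+\frac dq}\|f\|_{\Bes}&&(2\le d\le q\le\infty,\ f\in L^d).
\end{align*}
\end{lemma}

\section{Critical Case, Stability: Proof of Theorem \ref{T1}}\label{S3}
\subsection{A Priori Estimates}
In this subsection $A=1$ and $d\ge1$.

\begin{lemma}\label{bil}
Let $1\le p\le q\le\infty$. Suppose that $\|F(\sigma)\|_r\le\Theta\,\sigma^{-1}\ell(\sigma)^{1-\frac dp+\frac dr}$ for $r\in\{p,q\}$ and $0<\sigma<t$. Then
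\[
\Big\|\int_0^tP(t-\sigma)\nabla\cdot F\,d\sigma\Big\|_q+\frac t{\ell^3}\Big\|\int_0^t\nabla Q(t-\sigma)\nabla\cdot F\,d\sigma\Big\|_q\le C\Theta\,\ell^{-\frac dp+\frac dq}.
\]
\end{lemma}
\begin{proof}
On $(0,t/2)$ use the $L^p\to L^q$ bounds of Lemma \ref{linear} and $\int_0^t\sigma^{-1}\ell(\sigma)\,d\sigma\lesssim\ell$. On $(t/2,t)$ we have $\|F\|_q\lesssim\Theta t^{-1}\ell^{1-d/p+d/q}$. There the $L^q\to L^q$ norms of $\nabla P$ and $\nabla^2Q$ have integrals bounded by constant multiples of $\int_0^t\ell(\sigma)^{-1}d\sigma\lesssim t/\ell$ and $\int_0^t\sigma^{-1}\ell(\sigma)^2d\sigma\lesssim\ell^2$, respectively.
\end{proof}

\begin{lemma}\label{Lp}
There are $\beta,C>0$ such that the following holds. Let $T<\Tm$, $U_0\in L^p$, and $\|v(t)\|_\infty\le\beta\ell/t$ on $(0,T]$. Then
\[
\|n(t)\|_q+(1+t)^{1/4}\|v(t)\|_q\le C\ell^{-\frac dp+\frac dq}\|U_0\|_p\qquad(0<t\le T,\ p\le q\le\infty).
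\]
\end{lemma}
\begin{proof}
The number $Z=\sup_{t\le T}\sup_{q\ge p}\ell^{d/p-d/q}\|n(t)\|_q$ is finite, and Lemma \ref{bil} applies to $F=nv$ with $\Theta=\beta Z$. Both $\ell^2/t$ and $\ell^3/t$ are $O((1+t)^{-1/4})$. So \eqref{duh} and Lemma \ref{linear} bound the left side by $C\ell^{-d/p+d/q}(\|U_0\|_p+\beta Z)$. If $C\beta\le1/2$, this gives $Z\le2C\|U_0\|_p$ and the claim.
\end{proof}

\subsection{Main Proofs}
\subsubsection{Global Existence.}
For $0<T<\Tm$ set
\[
Z(T)=\sup_{0<t\le T}\ \max_{q\in\{d,\infty\}}\ \ell^{2-\frac dq}\big(\|n(t)\|_q+t\ell^{-3}\|v(t)\|_q\big).
\]
This function is continuous, and $Z(0+)=\|v_0\|_d\le\delta$. For $r\ge d/2$, interpolation gives
\[
\|nv\|_r\le\|n\|_{2r}\|v\|_{2r}\le Z^2t^{-1}\ell^{-1+\frac dr}.
\]
Apply Lemma \ref{bil} with $p=d/2$ to the integrals in \eqref{duh}, and Lemma \ref{linear} to the other terms. Since $\ell^4\le t$, the result is $Z\le C\delta+CZ^2$. For small $\delta_0$, continuity yields $Z\le2C\delta$. This proves $\Tm=\infty$ and \eqref{decay}. After decreasing $\delta_0$, Lemma \ref{Lp} applies for all $T$ and gives the $L^p$ bound.

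\subsubsection{Temporal Decay Rates.}
Call a pair $(q,\alpha)$ \emph{good} if $\|U(t)\|_q\lesssim t^{-\alpha}$ for $t\ge1/2$. The pair $(\infty,\frac12)$ is good by \eqref{decay}, and the pair in the theorem is good by Lemma \ref{Lp}. We show by induction on $j$ that, for all good pairs, all $m$ and all $t\ge1$,
\begin{equation}\label{ind}
\|\nabla^mn\|_q\lesssim t^{-\alpha-\frac14\min\{m,j\}},\qquad \|\nabla^mv\|_\infty\lesssim t^{-\frac34-\frac14\min\{m,j\}} .
\end{equation}
By \eqref{smooth}, $\|\nabla^mU\|_q\lesssim t^{-\alpha}$, and we may assume $t\ge2$. Put $G_i=\sup_{[t/2,t]}\|\nabla^i(nv)\|_q$. Restarting \eqref{duh} at $t/2$ and splitting the integrals at $t-1$ gives, for $0\le i\le m$,
\begin{align*}
\|\nabla^mn(t)\|_q&\lesssim t^{-\alpha-\frac m4}+G_i\int_1^{t/2}\sigma^{-\frac{m-i+1}4}d\sigma+G_m,\\
\|\nabla^mv(t)\|_q&\lesssim t^{-\alpha-\frac{m+1}4}+G_i\int_1^{t/2}\sigma^{-\frac{m-i+2}4}d\sigma+G_m .
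\end{align*}
For the pair $(\infty,\frac12)$ we have $G_0\lesssim t^{-5/4}$ and $G_m\lesssim t^{-1}$. The second line with $i=0$ therefore completes the case $j=0$. If \eqref{ind} holds for $j$ and $m\ge j+1$, Leibniz' rule gives $G_{m-1}+G_m\lesssim t^{-\alpha-(3+j)/4}$. Taking $i=m-1$ proves \eqref{ind} for $j+1$.

This gives \eqref{rates} for $n$. The bound for $c$ follows from the second equation of \eqref{mild}, restarted at time $1$. Finally,
\[
\tau\partial_t(n-c)+(n-c)=\tau\Delta n-(1+\tau)\Delta c-\tau\nabla\cdot(nv),
\]
and the $m$-th derivatives of the right side are $O(t^{-\alpha-(m+2)/4})$ in $L^q$. Integration in time finishes the proof. \qed

\section{Critical Case, Instability: Proof of Theorem \ref{T2}}\label{S4}
\subsection{A Priori Estimates}
Let $A=1$. The free energy relative to $(1,1)$ is
\[
E(n,c)=\int(1+n)\log(1+n)-n-nc+\tfrac12\big(c^2+|\nabla c|^2\big)\,dx .
\]
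Put $\rho=n-c$ and $G=\|\rho\|_2^2+\|\nabla c\|_2^2$. If $|n|\le\frac12$, Taylor's formula gives
\begin{equation}\label{taylor}
\tfrac2{81}\|n\|_4^4\le E-\tfrac12G+\tfrac16\int n^3\le\tfrac23\|n\|_4^4 .
\end{equation}

\begin{proposition}\label{levine}
There is $\eta_0\in(0,\frac12]$ with the following property. Let $n_0,c_0\in C_c^\infty$ satisfy $\int n_0=0$, $\|c_0\|_{W^{1,\infty}}\le\eta_0$ and $E(n_0,c_0)<0$. If $T<\Tm$ and $\|n\|_\infty\le\eta_0$ on $[0,T]$, then
\[
T\le\frac{2\big(\|n_0\|_{\dot H^{-1}}^2+\tau\|c_0\|_2^2\big)}{3\,|E(n_0,c_0)|}.
\]
\end{proposition}
\begin{proof}
The solution lies in every $H^m$, and $\|c\|_{W^{1,\infty}}\le C\eta_0$ by \eqref{cbound}. Write $\partial_tn=\nabla\cdot j$ with $j=\nabla\rho-n\nabla c$. Since $n_0\in\dot H^{-1}$, we have $n\in C^1([0,T];\dot H^{-1})$. Define
\[
\nabla\psi=\nabla(-\Delta)^{-1}n,\qquad y=\big(\|\nabla\psi\|_2^2+\tau\|c\|_2^2\big)^{1/2},\qquad J=-E .
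\]
Differentiating $E$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{diss}
J'=D:=\int\frac{|j|^2}{1+n}+\tau\|\partial_tc\|_2^2,\qquad |y'|\le\sqrt{(1+\eta_0)D}.
\end{equation}
Here $J>0$, and hence $y>0$.

\emph{Step 1: a virial inequality.} Since $\rho=\tau\partial_tc-\Delta c$,
\[
yy'=-\int j\cdot\nabla\psi+\tau\int c\,\partial_tc=-G+\int n\nabla c\cdot\nabla\psi .
\]
We use the three identities
\begin{gather*}
n\nabla c=\tfrac12\nabla\big(c^2+|\nabla c|^2\big)-\nabla\cdot(\nabla c\otimes\nabla c)+\tau\partial_tc\,\nabla c,\\
nc^2=n^3-2c^2\rho-(3c+\rho)\rho^2,\qquad \int c^2\rho=\tau\int c^2\partial_tc+2\int c|\nabla c|^2 .
\end{gather*}
They give $yy'=-G+\frac12\int n^3+I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int\big(\tfrac n2-2c\big)|\nabla c|^2-\tfrac12(3c+\rho)\rho^2,\qquad I_2=\int\nabla^2\psi:\nabla c\otimes\nabla c,\\
I_3=\tau\int\partial_tc\,(\nabla c\cdot\nabla\psi-c^2).
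\end{gather*}
Clearly $|I_1|\le C\eta_0G$ and $|I_3|\le C\eta_0y\sqrt D$. The $L^4$ boundedness of the Riesz transforms and Young's inequality yield
\[
|I_2|\le C\|n\|_4\|\nabla c\|_{8/3}^2\le\tfrac2{27}\|n\|_4^4+C\|\nabla c\|_{8/3}^{8/3}\le\tfrac2{27}\|n\|_4^4+C\eta_0^{2/3}G .
\]
By \eqref{taylor}, $\frac12\int n^3\ge3J+\frac32G+\frac2{27}\|n\|_4^4$. Hence $yy'\ge3J-C\eta_0y\sqrt D$ when $\eta_0$ is small. Let $\gamma=\sqrt{6/5}$. Decreasing $\eta_0$ and using \eqref{diss}, we obtain
\[
|y'|\le\gamma\sqrt D,\qquad 3J\le\gamma y\sqrt D .
\]

\emph{Step 2: integration.} Let $z(t)=y(0)+\gamma\int_0^t\sqrt D$. Then $z\ge y$ and $zz'\ge3J$. Therefore $J'=(z')^2/\gamma^2\ge\frac52Jz'/z$, which gives $J\ge J(0)(z/y(0))^{5/2}$. Consequently
\[
-2(z^{-1/2})'=z^{-5/2}zz'\ge3J(0)\,y(0)^{-5/2}.
\]
Integrating over $[0,T]$ gives $3J(0)T\le2y(0)^2$.
\end{proof}

\subsection{Main Proofs}
\subsubsection{Escape from a Fixed Neighborhood.}
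Choose $V\in C_c^\infty$ with $\int V=0$ and $\int V^3>0$. After multiplying $V$ by a large constant, we have $e_0:=\frac16\int V^3-\frac12\|\nabla V\|_2^2>0$. For small $\lambda>0$ take
\[
c_0(x)=\lambda^2V(\lambda x),\qquad n_0=(1-\Delta)c_0 .
\]
By scaling and \eqref{taylor},
\[
E(n_0,c_0)=-\lambda^{6-d}\big(e_0+O(\lambda^2)\big),\qquad \|n_0\|_{\dot H^{-1}}^2+\tau\|c_0\|_2^2\le C\lambda^{2-d}.
\]
Proposition \ref{levine} and Lemma \ref{local} show that $\|n(t)\|_\infty>\eta_0$ at some $t<\Tm$ with $t\le C\lambda^{-4}$. The data have norm at most $C_{m,p}\lambda^{2-d/p}=C_{m,p}\lambda^{4/\kappa}$ in $W^{m,p}\cap W^{m,\infty}$. Setting this equal to $\varepsilon$ proves (i). Lemma \ref{dense} then gives (iii), where for $X^s$ we take $p=2$.

\subsubsection{Lower Bound for the Escape Time.}
The function $t\ell^{-1}\|v(t)\|_\infty$ is continuous and tends to $0$ as $t\to0$. As long as it is at most $\beta$, Lemma \ref{Lp} applies with both exponents $p$ and $\infty$. Together with \eqref{cbound}, it gives
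\[
\|(n,c)(t)\|_{Y^p}\le C\varepsilon,\qquad t\ell^{-1}\|v(t)\|_\infty\le C\varepsilon(1+t)^{1/\kappa}.
\]
The last bound is at most $\beta/2$ for $t\le C_p^{-1}\varepsilon^{-\kappa}$, so (ii) follows by continuity. \qed

\subsubsection{Proof of Corollary \ref{Cor}.}
If $p\le d/2$, the $Y^p$ norm controls $\delta$. Theorem \ref{T1} and \eqref{cbound} then give stability in $Y^p$. If $d\ge4$, this applies to $Y^2\supset X^s$, and \eqref{smooth} upgrades it to stability in $X^s$. In the remaining cases Theorem \ref{T2}(i) applies, because both norms control $\|n\|_\infty$. \qed

\section{Supercritical Case: Proof of Theorem \ref{T3}}\label{S5}
Let $A>1$. Fix a flat square torus $\T$ of dimension two with
\begin{equation}\label{large}
(A-1)|\T|>16\pi .
\end{equation}
Fix $K>1$ and an integer $k\ge6$. Put $M=A|\T|$, $X=H^k(\T)\times H^{k+1}(\T)$, $u=(b,a)$ and $u_A=(A,A)$. The main step is the following periodic statement.

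\begin{proposition}\label{torus}
There are $C,N>0$ such that, for all small $\varepsilon>0$, some smooth solution of \eqref{KS} on $\T$ satisfies $\|u(0)-u_A\|_X\le\varepsilon$ and $\|b(t)-A\|_\infty>K$ at a time $t\le C|\log\varepsilon|^N$.
\end{proposition}

Call a smooth solution \emph{admissible on} $[0,T]$ if
\[
\|u(0)-u_A\|_X\le1,\qquad b(0)\ge A/2,\qquad \int b(0)=M,\qquad \sup_{[0,T]}\|b-A\|_\infty\le K .
\]
Constants below may depend on $\T,K,k$, but never on $T$ or on the admissible solution.

By \eqref{cbound} and \eqref{smooth}, admissible solutions are uniformly bounded in $X$. The equation $\partial_tb=\Delta b-\nabla a\cdot\nabla b-b\Delta a$ thus has bounded coefficients. It follows that $b$ has a uniform positive lower bound: use the maximum principle for $t\le1$, and Harnack's inequality with $\max b\ge A$ for $t\ge1$. So admissible solutions take values in a set
\[
\mathcal K=\Big\{u:\ \int b=M,\ \ b\ge C_0^{-1},\ \ \|u\|_X\le C_0\Big\}.
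\]
We measure differences $w=(h,g)$, with $\int h=0$, in $\cH=\dot H^{-1}\times L^2$ and $\mathcal V=\cH\cap(L^2\times H^1)$. In the metric of $\cH$, the set $\mathcal K$ is compact, and by interpolation its inclusion in $C^3\times C^3$ is continuous. Balls $B(u,r)$ refer to this metric.

With $\mu=\log b-a$, we now put
\[
E(u)=\int_\T b\log b-ab+\tfrac12(a^2+|\nabla a|^2),\qquad D(u)=\int_\T b|\nabla\mu|^2+\tau^{-1}(\Delta a-a+b)^2 .
\]
Both functions are continuous on $\mathcal K$, and $\frac d{dt}E=-D$ along solutions. The set $\mathcal E=\{u\in\mathcal K:D=0\}$ is compact and consists of smooth equilibria. The linearization of \eqref{KS} at $u$ is
\[
\mathcal L(u)(h,g)=\big(\Delta h-\nabla\cdot(h\nabla a+b\nabla g),\ \tau^{-1}(\Delta g-g+h)\big).
\]
Given a solution $u$, let $\mathcal U(t)\phi$ solve $\partial_tw=\mathcal L(u(t))w$ with $w(0)=\phi$. The difference $w=\tilde u-u$ of two admissible solutions satisfies
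\begin{equation}\label{diff}
\partial_tw=\mathcal L\big(\tfrac{u+\tilde u}2\big)w=\mathcal L(u)w-\big(\nabla\cdot(h\nabla g),0\big).
\end{equation}
Since $H^k$ is an algebra, Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{quad}
\|w(t)\|_X+\|\partial_tw(t)\|_\cH\le Ce^{Ct}\|w(0)\|_X,\qquad \|w(t)-\mathcal U(t)w(0)\|_X\le Ce^{Ct}\|w(0)\|_X^2 .
\end{equation}

\subsection{A Priori Estimates}
We use the \L ojasiewicz--Simon inequality \cite{Sim} in the following form \cite{FM}. Let $F$ be real analytic on $H^1(\T)$, let $F'(a_*)=0$, and let $F''(a_*):H^1\to H^{-1}$ be Fredholm of index zero. Then for some $\vartheta\in(0,\frac12]$,
\[
|F(a)-F(a_*)|^{1-\vartheta}\le C\|F'(a)\|_{H^{-1}}\qquad\text{for $a$ near $a_*$.}
\]
Inequalities of this type were applied to the Keller--Segel system in \cite{FLP}. The passage to a uniform length bound follows Kurdyka \cite{Kur}.

\begin{lemma}\label{length}
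There is $\Lambda$ such that every solution admissible on $[0,T]$ satisfies
\[
\int_0^T\|\partial_tu\|_\cH+\|\nabla\mu\|_\infty^2\,dt\le\Lambda .
\]
\end{lemma}
\begin{proof}
We have $\|\partial_tu\|_\cH\lesssim\sqrt D$. By Agmon's inequality, $\|\nabla\mu\|_\infty^2\lesssim\|\nabla\mu\|_2\|\nabla\mu\|_{H^2}\lesssim\sqrt D$. So it suffices to bound $\int\sqrt D\,dt$. Set
\[
F(a)=\tfrac12\|a\|_{H^1}^2-M\log\int e^a,\qquad b_a=\frac{Me^a}{\int e^a},\qquad f=\frac b{b_a}.
\]
The bound $\|a\|_j\le C\sqrt j\,\|a\|_{H^1}$ shows that $F$ is analytic on $H^1(\T)$. Its Hessian is a compact perturbation of $1-\Delta$. On $\mathcal K$,
\[
E(u)=F(a)+M\log M+\int b\log f,\qquad F'(a)=(b-b_a)-(\Delta a-a+b).
\]
Since $\nabla f=f\nabla\mu$ and $\int b_a(f-1)=0$, Poincar\'e's inequality gives $\|f-1\|_2\lesssim\sqrt D$. Hence $\|F'(a)\|_2\lesssim\sqrt D$ and $0\le\int b\log f\le\int b_a(f-1)^2\lesssim D$. Each $u_*\in\mathcal E$ therefore has a neighborhood in $\mathcal K$ on which $|E-E(u_*)|^{1-\vartheta}\lesssim\sqrt D$.

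Cover $\mathcal E$ by finitely many such neighborhoods, with central energies $E_1,\dots,E_I$, and take the smallest $\vartheta$. Outside their union $D$ has a positive lower bound. Thus $\min_i|E-E_i|^{1-\vartheta}\lesssim\sqrt D$ on all of $\mathcal K$, and
\[
\int_0^T\sqrt D\,dt\lesssim\sum_i\int_{\{D>0\}}|E-E_i|^{\vartheta-1}D\,dt\le\sum_i\int_{\min_{\mathcal K}E}^{\max_{\mathcal K}E}|x-E_i|^{\vartheta-1}dx<\infty.\qedhere
\]
\end{proof}

Next we show that near each equilibrium, suitably placed solutions separate exponentially.

\begin{lemma}\label{saddle}
For each $u_*\in\mathcal E$ there are $r,\theta,C>0$ and a smooth $w_*\in\cH$ with the following property. If admissible solutions $u,\tilde u$ stay in $B(u_*,3r)$ on $[t_1,t_2]$, and
\[
\|\tilde u(t_1)-u(t_1)-\delta w_*\|_\cH\le2\theta\delta\qquad\text{for some }\delta\in(0,\tfrac12),
\]
then $t_2-t_1\le C|\log\delta|$.
\end{lemma}
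\begin{proof}
Give $\cH$ the equivalent Hilbert norm
\[
\|w\|_*^2=\int b_*|\nabla\psi_h|^2+\tau g^2,\qquad\text{where }-\nabla\cdot(b_*\nabla\psi_h)=h .
\]
Since $\nabla b_*=b_*\nabla a_*$, the first component of $\mathcal L(u_*)w$ equals $\nabla\cdot(b_*\nabla(h/b_*-g))$. Hence $\mathcal A=-\mathcal L(u_*)$ is the self-adjoint operator associated with the form
\[
\mathfrak q(w)=\int\frac{h^2}{b_*}-2hg+|\nabla g|^2+g^2,\qquad w\in\mathcal V .
\]
We have $\mathfrak q(w)+C\|w\|_*^2\ge C^{-1}\|w\|_{\mathcal V}^2$. So $\mathcal A$ has discrete spectrum, and its eigenvectors are smooth by elliptic regularity.

We claim that $\mathcal A$ has a negative eigenvalue. The Weierstrass function is a holomorphic map $\T\to\mathbb S^2\subset\R^3$ of degree two. By Hersch's lemma \cite{Her,YY}, any finite measure without atoms on $\mathbb S^2$ has a M\"obius image with barycenter $0$. Composing the two maps, we get a holomorphic map $(g_1,g_2,g_3):\T\to\mathbb S^2$ of degree two with $\int b_*g_i=0$. Its Dirichlet integral is twice the area it covers, namely $16\pi$. Thus $(b_*g_i,g_i)\in\mathcal V$, and by \eqref{large},
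\[
\sum_{i=1}^3\mathfrak q(b_*g_i,g_i)=\sum_{i=1}^3\int|\nabla g_i|^2+(1-b_*)g_i^2=16\pi+|\T|-M<0 .
\]
This proves the claim.

Let $w_*$ be an eigenvector for the lowest eigenvalue, with $\|w_*\|_*=1$. Choose $\lambda>0$ such that $B=\mathcal A+\lambda$ is invertible and still negative on $w_*$. Then $\langle|B|w,w\rangle_*\ge C^{-1}\|w\|_{\mathcal V}^2$. By \eqref{diff}, $w=\tilde u-u$ satisfies
\[
\partial_tw=-Bw+\lambda w+f,\qquad \|f\|_*\le o(1)\|w\|_{\mathcal V}\quad\text{as }r\to0 .
\]
Put $\Sigma=\operatorname{sgn}B$ and $\Phi=-\langle\Sigma w,w\rangle_*$. For small $r$,
\[
\Phi'=2\lambda\Phi+2\langle|B|w,w\rangle_*-2\langle\Sigma w,f\rangle_*\ge2\lambda\Phi .
\]
Since $\Sigma w_*=-w_*$, we have $\Phi(t_1)\ge\delta^2/2$ for small $\theta$. Also $\Phi(t_2)\le\|w(t_2)\|_*^2\le C$, and the lemma follows.
\end{proof}

The last lemma produces the direction $w_*$ at a late time by changing only the initial datum. Its proof, which uses Lemma \ref{length}, is in Appendix \ref{A2}.

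\begin{lemma}\label{control}
Let $w_*\in\cH$ be smooth and let $\theta>0$. There is $C$ such that, for every $T\ge1$ and every solution admissible on $[0,T]$, some smooth $\phi\in\cH$ satisfies
\[
\|\mathcal U(T)\phi-w_*\|_\cH\le\theta,\qquad \|\phi\|_X\le e^{CT^3}.
\]
\end{lemma}

\subsection{Main Proofs}
\subsubsection{Growth on the Torus.}
We prove Proposition \ref{torus}. Cover $\mathcal E$ by finitely many balls $B(u_i,r_i)$, with $r_i,\theta_i,w_i$ given by Lemma \ref{saddle}. Outside these balls $D$ has a positive lower bound, and $E$ is bounded on $\mathcal K$. So there is $T_*$ such that an admissible solution visits one of the balls in every time interval of length $T_*$.

Let $r=\min r_i$, and fix an integer $J>\Lambda/r$. Define
\[
T_0=1,\qquad T_{j+1}=C_1\big(T_j^3+|\log\varepsilon|\big),
\]
where $C_1$ will be large and independent of $\varepsilon$. Then $T_J\le C|\log\varepsilon|^N$ with $N=3^J$. Suppose that no smooth datum within distance $\varepsilon$ of $u_A$ in $X$ leads to $\|b-A\|_\infty>K$ by time $T_J$. By Lemma \ref{local}, all such data of mass $M$ give solutions admissible on $[0,T_J]$. We construct among them solutions $u^0,\dots,u^J$ with
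\begin{equation}\label{step}
\|u^j(0)-u_A\|_X\le\frac{j\varepsilon}J,\qquad \int_0^{T_j}\|\partial_tu^j\|_\cH\,dt\ge jr .
\end{equation}
For $j=J$ this contradicts Lemma \ref{length}.

Take $u^0=u_A$. Given $u=u^j$ with $j<J$, choose $t_1\in[T_j,T_j+T_*]$ and $i$ such that $u(t_1)\in B(u_i,r_i)$. Let $\phi$ be given by Lemma \ref{control} for $w_i,\theta_i$ at time $t_1$. Let $\tilde u$ be the solution with datum $u(0)+\delta\phi$, where $\delta=\varepsilon e^{-C_2t_1^3}$. If $C_2$ is large, independently of $\varepsilon$ and $j$, then $\delta\|\phi\|_X\le\varepsilon/J$, so $\tilde u$ is admissible on $[0,T_J]$. Enlarging $C_2$ and using \eqref{quad}, we also get, for $w=\tilde u-u$,
\[
\|w(t_1)-\delta w_i\|_\cH\le2\theta_i\delta,\qquad \|w(t_1)\|_\cH+\int_0^{t_1}\|\partial_tw\|_\cH\,dt\le\frac r2 .
\]
By Lemma \ref{saddle}, one of $u,\tilde u$ leaves $B(u_i,3r_i)$ between $t_1$ and $t_1+C|\log\delta|+1$. The latter time is at most $T_{j+1}$ if $C_1$ is large. Call this solution $u^{j+1}$. Its length is at least $jr-r/2$ on $[0,t_1]$, and at least $2r_i-r/2\ge3r/2$ on $[t_1,T_{j+1}]$. This proves \eqref{step} for $j+1$, and hence the proposition. \qed

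\subsubsection{Localization.}
Apply Proposition \ref{torus} with $k=m+6$ and with $K+1$ in place of $K$. Regard $(n,c)=u-u_A$ as a solution of \eqref{P} on $\R^d$ that is periodic in $x_1,x_2$ and independent of the other variables. Let $t_*\le C|\log\varepsilon|^N$ be the first time at which $\|n\|_\infty=K+1$. After a translation, $|n(0,t_*)|=K+1$.

Fix $\varphi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. For $\varrho\ge1$, let $(\tilde n,\tilde c)$ be the solution with datum $\varphi(x/\varrho)(n_0,c_0)$. Suppose that $\|\tilde n\|_\infty$ does not exceed $K$ by time $t_*$. Then this solution exists on $[0,t_*]$, and \eqref{cbound} and Lemma \ref{locality} give
\[
1\le|n(0,t_*)-\tilde n(0,t_*)|\le Ce^{Ct_*-\varrho}.
\]
This is false for $\varrho=C'|\log\varepsilon|^N$ with $C'$ large. For that radius, the truncated datum has norm at most $C\varepsilon\varrho^d\le\sqrt\varepsilon$ in $W^{m,1}\cap W^{m,\infty}$ when $\varepsilon$ is small. Replacing $\varepsilon$ by $\varepsilon^2$ proves (i).

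\subsubsection{Generic Unboundedness.}
By (i) and Lemma \ref{dense}, each set $\{\mathfrak h>K\}$ is open and dense in $X^s$ and in $Y^p$. Baire's theorem gives (ii).

Finally let $A=1$, $K>1$ and $0<\varepsilon<1$. Apply Proposition \ref{torus} to the constant $1+\varepsilon$ with height $K+2$, taking the periodic perturbation sufficiently small. This gives a solution of \eqref{P} with $A=1$ whose datum is $O(\varepsilon)$ in $\mathcal B$ and whose height exceeds $K+1$. The cutoff above, with $\varrho$ large enough, gives a datum of size $O(\varepsilon)$ in $Y^\infty$ with $\mathfrak h>K$. Lemma \ref{dense} and Baire's theorem apply again. \qed

\section{Conclusion}
The stability of the critical state is decided by the decay of the perturbation at infinity, and $L^{d/2}$ is the exact borderline among Lebesgue spaces. Above the critical density, generic small perturbations are unbounded in every dimension $d\ge2$. Our arguments leave two questions open: whether this blow-up occurs in finite time, and whether generic solutions are unbounded when $A=1$, $d\ge2$ and $d/2<p<\infty$.

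\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{linear}}\label{A1}
We show that the symbols $S(t,\xi/\ell)$, $t>0$, form a bounded subset of the Schwartz class. The eigenvalues of $L(\xi)$ are real and smooth in $\xi$, because
\[
\tau(\lambda_+-\lambda_-)=\sqrt{1+2(1+\tau)|\xi|^2+(1-\tau)^2|\xi|^4}\ge1 .
\]
Moreover $\lambda_+\ge1/\tau$ and $\lambda_-=|\xi|^4/(\tau\lambda_+)\ge\nu\min\{|\xi|^4,|\xi|^2\}$ for some $\nu>0$. If a $2\times2$ matrix $\mathsf M$ has real eigenvalues at least $\omega$, its Schur form and Duhamel's formula give
\begin{equation}\label{matrix}
|e^{-\sigma\mathsf M}|\le C(1+\sigma|\mathsf M|)e^{-\sigma\omega},\qquad \partial e^{-\mathsf M}=-\int_0^1e^{-\sigma\mathsf M}(\partial\mathsf M)e^{-(1-\sigma)\mathsf M}d\sigma .
\end{equation}

For $t\le1$, the three rescaled symbols are entries of $e^{-\mathsf M}$, where
\[
\mathsf M=\begin{pmatrix}|\xi|^2&-t|\xi|^2\\-1/\tau&(t+|\xi|^2)/\tau\end{pmatrix}
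\]
is conjugate to $tL(\xi/\sqrt t)$ by $\operatorname{diag}(1,t)$. Its eigenvalues are at least $\nu(|\xi|^2-1)$. Repeated use of \eqref{matrix} gives uniform Schwartz bounds.

Let $t\ge1$, so that $t=\ell^4$. On $|\xi|\ge1$, \eqref{matrix} bounds each derivative of $e^{-tL(\xi)}$ by $C(t|\xi|)^Ce^{-\nu t|\xi|^2}$, which suffices. On $|\xi|\le1$ we use
\[
Q=\frac{e^{-t\lambda_-}-e^{-t\lambda_+}}{\tau(\lambda_+-\lambda_-)},\qquad P=e^{-t\lambda_+}+\tau(\lambda_+-|\xi|^2)Q,\qquad R=e^{-t\lambda_+}+\tau(|\xi|^2-\lambda_-)Q .
\]
The terms containing $e^{-t\lambda_+}$ are exponentially small in $t$, with all their derivatives. After rescaling, $e^{-t\lambda_-}$ becomes $\exp(-|\xi|^4/(\tau\lambda_+(\xi/\ell)))$, which has uniform Schwartz bounds on $|\xi|\le\ell$. The factor $|\xi|^2-\lambda_-$ in $R$ supplies the required $\ell^{-2}$. This proves the claim, and Young's inequality gives the first estimate.

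For the second, let $\Delta_j$ be the homogeneous Littlewood--Paley projections. Then $\|\Delta_jf\|_d\lesssim\|e^{4^{-j}\Delta}f\|_d\le2^j\|f\|_{\Bes}$. The claim and Bernstein's inequality give
\[
\|\nabla^mS(t)\Delta_jf\|_q\lesssim2^{j(m+2-d/q)}(1+2^j\ell)^{-m-3}\|f\|_{\Bes}.
\]
It remains to sum over $j\in\mathbb Z$. \qed

\subsection{Proof of Lemma \ref{control}}\label{A2}
We combine the duality argument of approximate controllability (see \cite{FZ}) with the logarithmic convexity method of Agmon and Nirenberg \cite{AN}.

\emph{Step 1: duality.} Identify $\cH^*$ with pairs $\Psi=(\psi,\chi)$, with $\psi$ taken modulo constants, under the $L^2$ pairing. Its norm is $\|\Psi\|^2=\|\nabla\psi\|_2^2+\|\chi\|_2^2$. Suppose that no smooth $\phi\in\cH$ with $\|\phi\|_X\le\Gamma$ satisfies $\|\mathcal U(T)\phi-w_*\|_\cH\le\theta$. It suffices to show that $\Gamma\le e^{CT^3}$. By the Hahn--Banach theorem there is $\Psi_0$ with $\|\Psi_0\|=1$ and
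\begin{equation}\label{HB}
\langle\mathcal U(T)\phi,\Psi_0\rangle\le\langle w_*,\Psi_0\rangle-\theta\qquad\text{for all such }\phi .
\end{equation}
In particular $\langle w_*,\Psi_0\rangle\ge\theta$. Let $\Psi(\sigma)$, $0\le\sigma\le T$, solve the adjoint system
\[
\partial_\sigma\psi=\Delta\psi+\nabla a\cdot\nabla\psi+\chi/\tau,\qquad \partial_\sigma\chi=(\Delta\chi-\chi)/\tau-\nabla\cdot(b\nabla\psi),\qquad\Psi(0)=\Psi_0,
\]
with coefficients evaluated at $t=T-\sigma$. It is smooth for $\sigma>0$, and $\langle\mathcal U(T)\phi,\Psi_0\rangle=\langle\phi,\Psi(T)\rangle$.

\emph{Step 2: symmetrization.} Put $Y=(W,\zeta)=(\sqrt b\,\nabla\psi,\ \chi/\sqrt\tau)$ and $\omega=\sqrt{b/\tau}$. Then $\|Y\|_2$ is comparable to $\|\Psi\|$, and
\[
\partial_\sigma W=\Delta W+\omega\nabla\zeta-(\nabla\mu\cdot\nabla)W+O(|W|),\qquad
\partial_\sigma\zeta=\tau^{-1}(\Delta\zeta-\zeta)-\nabla\cdot(\omega W).
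\]
We write this as $\partial_\sigma Y+\mathcal SY=f$, with the symmetric operator
\[
\mathcal SY=\big(-\Delta W-\omega\nabla\zeta,\ -\tau^{-1}\Delta\zeta+\nabla\cdot(\omega W)\big)+C_3Y .
\]
For large $C_3$, the form $\langle\mathcal SY,Y\rangle$ is comparable to $\|Y\|_{H^1}^2$ and is at least $\|Y\|_2^2$. Moreover,
\[
\|f\|_2\le\|\nabla\mu\|_\infty\|\nabla Y\|_2+C\|Y\|_2,\qquad |\langle(\partial_\sigma\mathcal S)Y,Y\rangle|\le C\|Y\|_2\|\nabla Y\|_2 .
\]

\emph{Step 3: the Dirichlet quotient.} Let $\mathcal N=\langle\mathcal SY,Y\rangle/\|Y\|_2^2\ge1$. The energy estimate gives $\sup_{[0,1]}\|Y\|_2^2+\int_0^1\|Y\|_{H^1}^2\,d\sigma\le C$. Since $w_*$ is smooth,
\[
|\partial_\sigma\langle w_*,\Psi\rangle|=|\langle\mathcal L(u)w_*,\Psi\rangle|\le C\qquad\text{on }[0,1].
\]
So $\langle w_*,\Psi\rangle\ge\theta/2$ on an interval of fixed length. That interval contains a time $\sigma_1>0$ with $\|Y(\sigma_1)\|_2\ge C^{-1}$ and $\mathcal N(\sigma_1)\le C$.

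As long as $Y\ne0$, the identity $\langle(\mathcal S-\mathcal N)Y,Y\rangle=0$ gives
\begin{align*}
\|Y\|_2^2\,\mathcal N'&=\langle(\partial_\sigma\mathcal S)Y,Y\rangle-2\|(\mathcal S-\mathcal N)Y\|_2^2+2\langle(\mathcal S-\mathcal N)Y,f\rangle\\
&\le\langle(\partial_\sigma\mathcal S)Y,Y\rangle+\tfrac12\|f\|_2^2 .
\end{align*}
Therefore $(\sqrt{\mathcal N})'\le C+C\|\nabla\mu\|_\infty^2\sqrt{\mathcal N}$. Lemma \ref{length} and Gronwall's inequality give $\mathcal N\le CT^2$ after time $\sigma_1$. Since $(\log\|Y\|_2)'\ge-C\mathcal N$, the function $Y$ does not vanish on $[\sigma_1,T]$. At $\sigma=T$ we obtain
\[
\|\Psi(T)\|\ge e^{-CT^3},\qquad \|(\nabla\psi,\chi)(T)\|_{H^1}\le CT\|\Psi(T)\| .
\]

\emph{Step 4: conclusion.} Let $\Pi$ be the projection onto frequencies $|\xi|\le C_4T$. For large $C_4$, the last bound gives $\|\Pi\Psi(T)\|^2\ge\frac12\|\Psi(T)\|^2$. The trigonometric polynomial $\phi_0=(-\Delta\Pi\psi(T),\Pi\chi(T))\in\cH$ then satisfies
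\[
\langle\phi_0,\Psi(T)\rangle\ge\tfrac12\|\Psi(T)\|^2,\qquad \|\phi_0\|_X\le CT^{k+1}\|\Psi(T)\| .
\]
Taking $\phi=\Gamma\phi_0/\|\phi_0\|_X$ in \eqref{HB} yields $\Gamma\,T^{-k-1}e^{-CT^3}\le C\|w_*\|_\cH$. This is the required bound on $\Gamma$. \qed

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967).
\bibitem{AKK} J. Ahn, J.-M. Kim, J. Kim, Stability and instability for the fully parabolic Keller--Segel system around constant equilibrium, arXiv:2607.10384.
\bibitem{Can} M. Cannone, A generalization of a theorem by Kato on Navier--Stokes equations, Rev. Mat. Iberoamericana 13 (1997).
\bibitem{CS} B. Choi, G. Seo, Generic singularity formation in two-dimensional Keller--Segel systems, arXiv:2611.14237.
\bibitem{CKKW} S. Cygan, G. Karch, K. Krawczyk, H. Wakui, Stability of constant steady states of a chemotaxis model, J. Evol. Equ. 21 (2021).
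\bibitem{FM} P. Feehan, M. Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, J. Reine Angew. Math. 765 (2020); arXiv:1510.03817.
\bibitem{FLP} E. Feireisl, Ph. Lauren\c cot, H. Petzeltov\'a, On convergence to equilibria for the Keller--Segel chemotaxis model, J. Differential Equations 236 (2007).
\bibitem{FZ} E. Fern\'andez-Cara, E. Zuazua, The cost of approximate controllability for heat equations: the linear case, Adv. Differential Equations 5 (2000).
\bibitem{GH} Y. Guo, H. J. Hwang, Pattern formation (I): the Keller--Segel model, J. Differential Equations 249 (2010).
\bibitem{Her} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris 270 (1970).
\bibitem{HW} D. Horstmann, G. Wang, Blow-up in a chemotaxis model without symmetry assumptions, European J. Appl. Math. 12 (2001).
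\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970).
\bibitem{Kur} K. Kurdyka, On gradients of functions definable in o-minimal structures, Ann. Inst. Fourier 48 (1998).
\bibitem{Lev} H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, Arch. Rational Mech. Anal. 51 (1973).
\bibitem{MWY} N. Miyake, H. Wakui, T. Yamada, Stability of the critical constant steady state of a Keller--Segel model, arXiv:2606.12227.
\bibitem{Sim} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).
\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic--parabolic Keller--Segel system, J. Math. Pures Appl. 100 (2013).
\bibitem{W19} M. Winkler, How unstable is spatial homogeneity in Keller--Segel systems? A new critical mass phenomenon in two- and higher-dimensional parabolic--elliptic cases, Math. Ann. 373 (2019).
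\bibitem{YY} P. C. Yang, S.-T. Yau, Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds, Ann. Scuola Norm. Sup. Pisa 7 (1980).
\end{thebibliography}
\end{document}
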